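\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ints}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\id}[1]{\mathfrak{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tame Kernels in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Riemann hypothesis for Hecke $L$-functions, class groups and unit groups of number fields can be computed in subexponential time. We prove the same for the tame kernel $K_2(\OO_F)$ in any fixed degree, and hence for $\zeta_F(-1)$ and for the number of ways to write an integer as a sum of five squares.
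\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F$ be a number field of degree $d$, with ring of integers $\OO$, and let $\Delta$ be the absolute value of its discriminant. By GRH we mean the Riemann hypothesis for the $L$-functions of all Hecke characters of $F$. The groups $K_0(\OO)$ and $K_1(\OO)$ amount to the class group and the unit group. In 1989, Hafner and McCurley \cite{HM} proved:

\begin{thm}
Under GRH, the class group of an imaginary quadratic field can be computed in expected time $\exp(O(\sqrt{\log \Delta \log\log \Delta}))$.
\end{thm}

Buchmann \cite{Buc} gave a heuristic extension to class groups and units of general fields. A rigorous one, under GRH, is due to de Boer, Pellet-Mary and Wesolowski \cite{BPW}.

The next group is the tame kernel $K_2(\OO)$, which is finite by a theorem of Garland \cite{Gar}. The problem of computing it goes back to Bass and Tate \cite{BT}. Groenewegen \cite{Gro} showed that it is computable, and that the primes of norm at most $4\Delta^{3/2}$ suffice for writing down generators. Belabas and Gangl \cite{BG} obtained many examples by collecting Steinberg relations among $S$-units until the quotient stops changing, and then certifying the answer by other means. Even for real quadratic fields, where the order of the group is given by $\zeta_F(-1)$, the standard methods take about $\Delta^{1/2}$ steps. We know of no earlier algorithm with a proven running time $\Delta^{o(1)}$, with or without GRH. Our aim is to give one.

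\subsection{Main Results}

We assume that $F$ is given by the multiplication table of a reduced integral basis. The following is proved as Theorem \ref{Main}.

\begin{thm}
\label{Intro}
Fix $d$, and assume GRH. There is a probabilistic algorithm which, given a number field of degree $d$, runs in expected time
$$\exp\left( O_d \left( (\log \Delta)^{1/2} (\log\log \Delta)^2 \right) \right)$$
and, with probability at least $9/10$, returns the invariant factors of $K_2(\OO)$, together with corresponding generators written in terms of Steinberg symbols.
\end{thm}

\begin{cor}
\label{Zeta}
Assume GRH. With the same bounds on time and probability, one can compute:
\begin{enumerate}
\item the rational number $\zeta_F(-1)$, for $F$ totally real of degree $d$;
\item the number of representations of a positive integer $N$ as a sum of five squares (with $N$ in place of $\Delta$).
\end{enumerate}
\end{cor}

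The difficulty is to prove that a subexponential number of random relations generates all relations. We obtain our relations as coboundaries of a computable lift of the universal $2$-cocycle on $SL_5$ over a ring of $S$-integers. Modulo the relations that have been drawn, this lift is a cocycle on all but a small part of a contractible complex. We show that the small part can be removed without changing the homology in degrees at most two, so that a true central extension remains. Its commutator pairing on the diagonal torus is then computed by moving each $2$-torus into general position.

\subsection{Sources of the Methods}

Section \ref{Smooth} uses the equidistribution of random products of primes in Arakelov ray class groups, as in \cite{BDPW} and \cite{BPW}. The elimination of one prime at a time in Section \ref{Symbols} is modelled on Tate's method \cite{BT}. In Sections \ref{Bundles} and \ref{Relations} we borrow drift functions from Eskin and Margulis \cite{EM}, the Morse argument from Bestvina and Brady \cite{BB}, and the distinction between light and heavy faces from the work of Kaufman, Kazhdan and Lubotzky \cite{KKL} and of Evra and Kaufman \cite{EK} on cosystolic expansion.

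\section{Background}

\subsection{Fields and sizes}

The degree $d \geq 2$ is fixed, and all constants may depend on it. We assume GRH throughout. We also assume that $\Delta$ is large, since the finitely many other fields can be tabulated. Put
$$\LL = \log \Delta, \qquad z = \exp(\LL^{1/2}), \qquad y = \exp(\LL^{1/2} \log^2 \LL).$$
Let $S$ be the set of prime ideals of norm at most $y$, let $R$ be the ring of $S$-integers, and let $U = R^\times$. An integral ideal is {\em smooth} if it is a product of primes in $S$. A computation is {\em fast} if its expected time is $y^{O(1)}$.

On $F_\reals = F \otimes \reals$ we use the norm $\Vert x \Vert = \max_v |x_v|$. The residue $\kappa$ of $\zeta_F$ at $1$ satisfies $\kappa \ll \LL^{d-1}$.

An element of $F$ is {\em short} if its multiplicative Weil height is $\Delta^{O(1)}$. A matrix or linear form is short if its entries are. An $\OO$-lattice $L \subset F^r$ is short if $e\OO^r \subset L \subset e^{-1}\OO^r$ for a short integer $e > 0$. By Minkowski's theorem, $\OO$ has a short basis. When short objects occur in a hypothesis, their exponent is arbitrary but fixed, and the constants in the conclusion may depend on it. Such statements will be nested only a bounded number of times.

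\subsection{The group $K_2$}
\label{KFacts}

We write $K_2$ additively. Put $n = 5$, $G = GL_n(R)$ and $\Gamma = SL_n(R)$. We need four known facts.
\begin{enumerate}
\item[(K1)] $K_2(R)$ is the subgroup of $K_2(F)$ on which the tame symbols at the primes outside $S$ vanish. $K_2(\OO)$ is the subgroup on which all tame symbols vanish. This follows from the localization sequence \cite{Qui}.
\item[(K2)] Pulling back the Steinberg group $St(R)$ along $g \mapsto \diag(g, \det g^{-1})$ gives a central extension of $G$ by $K_2(R)$. Evaluation of its class is an isomorphism $H_2(\Gamma, \ints) \cong K_2(R)$. Indeed, $\Gamma$ is generated by elementary matrices \cite{BMS}, its universal central extension is $St_5(R)$ \cite[\S 5]{Mil}, and $K_2(r,R) = K_2(R)$ for a Dedekind ring when $r \geq 4$ \cite{vdK}.
\item[(K3)] For $u, v \in U$, the commuting matrices
$$a_u = \diag(u, u^{-1}, 1, 1, 1), \qquad b_v = \diag(v, 1, v^{-1}, 1, 1)$$
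define a map $\ints^2 \rightarrow \Gamma$. It sends a fixed generator of $H_2(\ints^2, \ints)$ to $\{u,v\}$, because $\{u,v\}$ is the commutator of lifts of $a_u$ and $b_v$ \cite[\S 8]{Mil}.
\item[(K4)] A word of bounded length in the generators of $St_6(F)$, with trivial image in $SL_6(F)$, can be rewritten as a sum of boundedly many symbols, using boundedly many field operations. This is what the proof by Bruhat normal form in \cite[\S 9]{Mil} does.
\end{enumerate}

\subsection{Algorithms}

Short integers, and hence short ideals, can be factored fast \cite{Dix}. The lattice of multiplicative relations among given elements of $F^\times$ can be found in polynomial time \cite{Ge}, and so can Smith normal forms. In fixed dimension, a uniformly random lattice point in a ball can be drawn in expected polynomial time, by basis reduction and rejection.

\begin{lem}
\label{Draw}
Suppose that an experiment produces a finite subset of an abelian group. Suppose that every strictly increasing chain of subgroups generated by possible outcomes has at most $t$ terms. Let $M$ be generated by $\lceil 100 t/\epsilon \rceil$ independent outcomes. Then, with probability at least $0.99$, the group $M$ has the following property: a new outcome lies in $M$ with probability at least $1 - \epsilon$.
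\end{lem}
\proof
Until the property holds, each draw enlarges the subgroup with probability at least $\epsilon$. So the expected waiting time is at most $t/\epsilon$. Apply Markov's inequality.
\qed

\subsection{Complexes}

A complex is {\em $2$-acyclic} if it is nonempty and its reduced integral homology vanishes in degrees at most $2$. Criteria like the following are familiar from the theory of random complexes (cf. \cite{Kah}).

\begin{lem}
\label{Cone}
Let $Y$ be a nonempty simplicial complex. Suppose that for any $16$ simplices $\tau_i$ of dimension at most $2$, there is a vertex $w$ such that every $\tau_i \cup \{w\}$ is a simplex. Then $Y$ is $2$-acyclic.
\end{lem}
\proof
We build a contraction $c$ of the augmented chain complex. Let $c(\emptyset)$ be any vertex. For $\tau$ of dimension $0$, $1$, $2$ in turn, the cycle $\tau - c(\partial \tau)$ involves at most $2$, $5$, $16$ simplices. Let $c(\tau)$ be a cone over it.
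\qed

We write $C(Y)$ for the ordered chain complex of a simplicial complex $Y$. It is spanned by the tuples of vertices, with repetitions allowed, whose underlying set is a simplex.

\section{Smooth Elements}
\label{Smooth}

This section uses three parameters:
\begin{itemize}
\item $Q = \Delta^C$, for a constant $C \geq 1$.
\item $X = \Delta^{C'}$, for a constant $C'$ that is large in terms of $C$.
\item $k = \lceil 2d \log X / \log y \rceil$. Thus $k \ll \LL^{1/2}/\log^2 \LL$, and $\LL^{O(k)} = z^{o(1)}$.
\end{itemize}
Exponents in expressions $Q^{O(1)}$ depend only on $d$. A {\em box} is a set
$$B = \{ x_0 + s : \Vert s \Vert \leq X/Q \} \subset F_\reals, \quad \mbox{where } \Delta X/Q \leq |x_{0,v}| \leq QX \mbox{ for all } v.$$

\subsection{Products of $k$ primes}

Let $I = [\frac{1}{10} \log y, \log y]$, and let $W$ be the $k$-fold convolution of the indicator function of $I$. Define
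$$\vartheta(\id{m}) = \sum_{\substack{\id{p}_1 \cdots \id{p}_k = \id{m} \\ \log N\id{p}_i \in I}} \ \prod_i \log N \id{p}_i.$$
The functions $\vartheta$, $W$ and $|W'|$ are at most $z^{o(1)}$. If $0.2 \leq s/(k \log y) \leq 0.6$, then $W(s) \geq (\log y/5k)^{k-1} \geq 1$, as one sees by taking $k-1$ variables within $\log y/10k$ of $s/k$. Put $\omega(\id{m}) = \vartheta(\id{m})/W(\log N\id{m})$ when $s = \log N\id{m}$ is in this range, and $\omega(\id{m}) = 0$ otherwise. Then $0 \leq \omega \leq z^{o(1)}$.

\begin{prop}
\label{Rough}
Let $B$ be a box, let $\id{b}$ be a fractional ideal with $Q^{-1} \leq N\id{b} \leq QX^{d/2}$, and let $\id{f}$ be an integral ideal with $N\id{f} \leq Q$. If $b$ generates $\id{b}/\id{fb}$, then
$$\sum_{x \in (b + \id{fb}) \cap B} \omega(x\id{b}^{-1}) = (1 + O(1/z)) \frac{\vol(B)}{\kappa \, \varphi(\id{f}) \covol(\id{b})}.$$
\end{prop}
\proof
For $x \in B$, the norm of $\id{m} = x\id{b}^{-1}$ lies in the range above, and $N\id{m}/W(\log N\id{m})$ is constant up to a factor $1 + O(1/z)$. The indicator function of $B$ lies between two nonnegative $C^\infty$ functions $f$, with integrals $(1 + O(1/\Delta)) \vol(B)$, whose $j$-th derivatives in logarithmic coordinates are $O_j(Q^{3j})$. So it suffices to prove that
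\begin{equation}
\label{Four}
\sum_{x \in b + \id{fb}} f(x) \frac{\vartheta(x\id{b}^{-1})}{N(x\id{b}^{-1})} = \frac{1 + O(1/z)}{V} \int f(x) \, W\!\left(\log \frac{|Nx|}{N\id{b}}\right) \frac{dx}{|Nx|},
\end{equation}
where $V = \kappa \varphi(\id{f}) \covol(\OO)$. The right side is at least $Q^{-O(1)}$.

Take the idele class group modulo the finite unit ideles congruent to $1$ modulo $\id{f}$. It is the product of $\reals$ and a compact group, which has volume $V$ by the class number formula. Push $f$ forward to this group and apply Fourier inversion. The left side of (\ref{Four}) becomes
$$\frac{1}{2\pi V} \sum_\chi \int_\reals c(\chi_t) \hat f(\chi_t) P(\chi_t)^k \, dt, \qquad P(\chi) = \sum_{\log N\id{p} \in I, \ \id{p} \nmid \id{f}} \chi(\id{p}) \frac{\log N\id{p}}{N\id{p}}.$$
Here $\chi$ runs over the characters of the compact group, $\chi_t = \chi N^{it}$, $|c(\chi_t)| = 1$, and $\hat f$ is the Mellin transform on $F_\reals^\times$.

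At most $(QT)^{O(1)}$ characters $\chi$ have archimedean parameters bounded by $T \geq 1$. Integration by parts then shows that the total mass of $|\hat f|$ is at most $Q^{O(1)}$, and that parameters larger than $X$ contribute at most $Q^{O(1)}/X$. For the other characters, the prime ideal theorem under GRH \cite[\S 5.7]{IK} gives
$$|P(\chi_t) - 1_{\chi = 1} \hat I(t)| \leq y^{-1/30}, \qquad \hat I(t) = \int_I e^{its} ds.$$
Since $y^{-k/30} \leq X^{-d/15}$, the terms with $\chi \neq 1$ are negligible when $C'$ is large. For $\chi = 1$ we have
$$|P^k - \hat I^k| \leq k 2^k \left( y^{-1/30} |\hat I|^{k-1} + y^{-k/30} \right).$$
As $\int |\hat I|^{k-1} \leq z^{o(1)}$, $|\hat f| \leq \hat f(1)$ and $W \geq 1$, replacing $P$ by $\hat I$ causes a relative error $O(1/z)$. What remains is the main term of (\ref{Four}).
\qed

Drawing random points of a box and testing them by trial division, we obtain:

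\begin{cor}
\label{Find}
The following can be found fast:
\begin{enumerate}
\item a short generator of $\id{b}R$, for a given short fractional ideal $\id{b}$;
\item a short element of $U$ in a given invertible class modulo a short nonzero element of $R$.
\end{enumerate}
\end{cor}

\subsection{A uniform weight}

The weight $\omega$ avoids multiples of small primes, and we now correct this. Let $\id{d}$ run over the ideals of norm at most $X^{d/2}$ whose prime factors have norm at most $z$. Define
$$\nu(\id{dm}) = \kappa \prod_{N\id{p} \leq z} (1 - 1/N\id{p}) \cdot \omega(\id{m})$$
for $\id{m}$ in the support of $\omega$, and let $\nu$ vanish on all other ideals. Then $\nu$ is supported on smooth ideals, and $0 \leq \nu \leq z^{o(1)}$.

\begin{prop}
\label{Uniform}
Let $\id{c}$ be a fractional ideal and $\id{r}$ an integral ideal, with norms in $[Q^{-1}, Q]$. Let $B$ be a box with center $x_0 \in \id{c}$. Suppose that the prime factors of $\id{g} = x_0\id{c}^{-1} + \id{r}$ have norm at most $z$. Then the mean of $\nu(x\id{c}^{-1})$ over $x \in (x_0 + \id{rc}) \cap B$ is $1 + O(\LL/z)$.
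\end{prop}
\proof
Put $\id{f} = \id{r}\id{g}^{-1}$. The ideals $\id{d}$ that occur are of the form $\id{ge}$, with $\id{e}$ prime to $\id{f}$. For each of them, $(x_0 + \id{rc}) \cap \id{dc}$ is a single generating class of $\id{dc}/\id{fdc}$. By Proposition \ref{Rough}, the mean is
$$(1 + O(1/z)) \frac{N\id{f}}{\varphi(\id{f})} \prod_{N\id{p} \leq z} (1 - 1/N\id{p}) \sum_{\id{e}} \frac{1}{N\id{e}}.$$
Rankin's trick, with exponent $1/\log z$, removes the restriction $N\id{e} \leq X^{d/2}/N\id{g}$ at a cost of $O(1/z)$. The Euler factors then cancel, except at the $O(\LL)$ primes of norm greater than $z$ that divide $\id{f}$.
\qed

\subsection{Linear forms}

\begin{thm}
\label{Forms}
Let $L \subset F^r$ be a short lattice, with $r \leq 5$. Let $\mathcal B \subset F_\reals^r$ be a convex body that contains a ball of radius $X\Delta^{-O(1)}$ and lies within $X\Delta^{O(1)}$ of the origin. Let $w$ be uniform in $L \cap \mathcal B$. For a short nonzero linear form $\ell$, put $\id{a}_\ell = \ell(w) \ell(L)^{-1}$. If $C'$ is large in terms of the exponents in these hypotheses, then:
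\begin{enumerate}
\item With probability at least $z^{-o(1)}$, the ideal $\id{a}_\ell$ is a product of $k$ primes of $S$.
\item For two non-proportional forms, both ideals are smooth with probability at least $z^{-o(1)}$.
\item For $\lceil z \rceil$ pairwise non-proportional forms, the probability that none of the ideals is smooth is $O(z^{-1/2})$.
\end{enumerate}
\end{thm}
\proof
Take $C$ large in terms of the given exponents. Let $\ell_1, \ell_2$ be non-proportional, and put $\id{c}_i = \ell_i(L)$. There is a short integer $e > 0$ such that every $(s_1, s_2) \in e\id{c}_1 \times e\id{c}_2$ is the image of a vector in $L$ of size $\Delta^{O(1)}(1 + \Vert s_1 \Vert + \Vert s_2 \Vert)$. If $\Vert s_i \Vert \leq X/Q$, then translation by this vector changes the law of $w$ by $O(1/\Delta)$ in total variation. We may therefore add independent uniform shifts $s_i$ of this kind to the values $\ell_i(w)$.

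The probability that $\ell_i(w)$ is not the center of a box is $O(1/\Delta)$. The probability that $\id{a}_{\ell_i}$ and $e$ share a prime of norm greater than $z$ is $O(\LL/z)$. Outside these events, Proposition \ref{Uniform} applies to the mean over each $s_i$. Hence
$$\mathbb E \, \nu(\id{a}_{\ell_1}) = 1 + O(z^{-1/2}), \qquad \mathbb E \, \nu(\id{a}_{\ell_1}) \nu(\id{a}_{\ell_2}) = 1 + O(z^{-1/2}).$$
Since $\nu \leq z^{o(1)}$, this gives (2). It also shows that the average of $\nu(\id{a}_\ell)$ over the forms in (3) has variance $O(z^{-1/2})$, so (3) follows from Chebyshev's inequality. For (1), shift the single value $\ell(w)$ by elements of $\ell(L)$, and use Proposition \ref{Rough} with $\id{f} = \OO$.
\qed

\section{Symbols}
\label{Symbols}

In this section, ``unit'' means an element of $U$. If the coefficients of a form $\ell$ on $\OO^2$ generate $R$, and $\id{a}_\ell$ is smooth, then $\ell(w)$ is a unit. The integers $1, \ldots, \lceil z \rceil$ are units as well.

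\subsection{Removing a prime}

\begin{lem}
\label{Ternary}
Given coprime short nonzero $\pi, \pi' \in R$, one can find, fast, short units $u, u'$ with $\pi u + \pi' u' = 1$. One can even find $\lceil z \rceil$ distinct solutions.
\end{lem}
\proof
Draw $(a,b) \in \OO^2$ from a ball of radius $X$. By Theorem \ref{Forms}, with probability at least $z^{-o(1)} - O(z^{-1/2})$, the elements $a$, $b$ and $c = \pi a + j\pi' b$ are units for some $1 \leq j \leq \lceil z \rceil$. Take $u = a/c$ and $u' = jb/c$. A given solution arises only when $(a,b)$ lies on one of $\lceil z \rceil$ lines, which has probability $O(z/\Delta)$. So repetition gives distinct solutions.
\qed

\begin{lem}
\label{One}
Let $\pi \in R$ be a short prime element, and let $x \equiv 1 \pmod \pi$ be a short unit. One can write $\{x, \pi\}$, fast, as a sum of four symbols of short units.
\end{lem}
\proof
Call a unit $w$ {\em special} if $(1-w)/\pi$ is a unit. In that case $\{w, \pi\} = -\{w, (1-w)/\pi\}$. Lemma \ref{Ternary}, applied to $1$ and $\pi$, provides $\lceil z \rceil$ distinct short special units $w_i$.

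Draw $(b,c) \in \OO^2$ from a ball of larger radius, and put $a = b + \pi c$. Consider the forms $a$ and $b$, and the two families of forms
$$\frac{a - w_i b}{\pi} = c + \frac{1 - w_i}{\pi} b, \qquad \frac{a - x w_j b}{\pi} = c + \frac{1 - x w_j}{\pi} b.$$
By Theorem \ref{Forms}, with probability at least $z^{-o(1)}$, the values of $a$, $b$ and one form from each family are all units. Then $w' = a/(w_i b)$ and $w'' = a/(x w_j b)$ are special, and $x = w' w_i/(w'' w_j)$.
\qed

\begin{prop}
\label{Rewrite}
Suppose that an element of $K_2(R)$ is given as a sum of boundedly many symbols of short elements of $F^\times$. One can write it, fast, as a sum of $\LL^{O(1)}$ symbols of short units.
\end{prop}
\proof
Factor the entries. For each prime outside $S$ that occurs, choose a short generator $\pi$ over $R$, by Corollary \ref{Find}. If $x$ is an entry and $xR = \pi_1^{\pm 1} \cdots \pi_r^{\pm 1} R$, choose short generators $x_j$ of the partial products, with $x_0 = 1$ and $x_r = x$. Each $x_j/(x_{j-1}\pi_j^{\pm 1})$ is a short unit. So $x$ is a product of $O(\LL)$ short units and elements $\pi^{\pm 1}$.

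Expand by bilinearity and skew-symmetry. We have $\{\pi, \pi\} = \{-1, \pi\}$. For $\pi \neq \pi'$, the relation $\{\pi u, \pi' u'\} = 0$ from Lemma \ref{Ternary} removes $\{\pi, \pi'\}$. Apart from symbols of short units, there remains for each $\pi$ a sum $\sum_{j=1}^r \{u_j, \pi\}$, with $u_j$ short units.

The tame symbol at $\pi$ vanishes, so $u_1 \cdots u_r \equiv 1 \pmod \pi$. Choose short units $s_j \equiv u_1 \cdots u_j \pmod \pi$, with $s_0 = s_r = 1$. The sum equals $\sum_j \{s_{j-1}u_j/s_j, \pi\}$, and Lemma \ref{One} applies to each term.
\qed

\subsection{A computable cochain}

\begin{lem}
\label{Elem}
A short matrix in $SL_6(R)$ can be written, fast, as a product of boundedly many short elementary matrices over $R$.
\end{lem}
\proof
Let $(a_1, a_2, \ldots)$ be the first column. We may assume that $a_1 \neq 0$. Factor $a_1$, and use the Chinese remainder theorem to make $a_2$ prime to $a_1$, by adding short multiples of the later entries. By Corollary \ref{Find}, adding a short multiple of $a_1$ makes $a_2$ a unit. Now make $a_1 = 1$, clear the first row and column, and repeat with the smaller matrix.
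\qed

Lemma \ref{Elem} lifts a short $\gamma \in G$ to an element $\tilde \gamma$ of the extension in (K2). By (K4) and Proposition \ref{Rewrite}, the cocycle $\tilde \gamma_1 \tilde \gamma_2 (\widetilde{\gamma_1\gamma_2})^{-1}$ can then be written as a formal sum of $\LL^{O(1)}$ pairs of short units. For $\gamma_1 = h_0^{-1}h_1$ and $\gamma_2 = h_1^{-1}h_2$, we denote this formal sum by
$$\psi(h_0, h_1, h_2).$$
Each lift and each formal sum is computed once, when first needed, and then stored. In the analysis we may therefore regard all these random choices as made in advance. Thus $\psi$ is a fixed $G$-invariant function on triples with short ratios, and it lifts a homogeneous cocycle for the extension in (K2).

\section{Bundles}
\label{Bundles}

We use the following terms from here on:
\begin{itemize}
\item A {\em bundle} is a pair $E = (L,g)$, where $L \subset F^n$ is an $\OO$-lattice with $RL = R^n$, and $g \in GL_n(F_\reals)$. The group $G$ acts freely on bundles by $\gamma(L,g) = (\gamma L, \gamma g)$.
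\item The form $q_g(x) = \sum_v |g_v^{-1}x_v|^2$ makes $L$ a Euclidean lattice of rank $m = nd$. Its covolume is $\vol(E)$, and its first minimum is $\lambda_1(E)$.
\item $E_0 = (\OO^n, 1)$, so that $\vol(E_0) \asymp \Delta^{n/2}$.
\item $\rho(E) = (\vol(E)/\vol(E_0))^{1/m}$ and $\alpha(E) = \vol(E)^{1/m}/\lambda_1(E)$.
\item $E$ is {\em round} if $\alpha(E) \leq \Delta$.
\end{itemize}

\subsection{A contractible complex}

For $\id{p} \in S$, let $\KK_{\id{p}}$ be the simplicial complex whose vertices are the $\OO_{\id{p}}$-lattices in $F^n$. A finite set is a simplex if $\id{p}^2 L \subset L'$ for all its members $L, L'$. Let $\KK_\infty$ have vertex set $GL_n(F_\reals)$, a finite set being a simplex if $q_g < 100 q_{g'}$ for all its members $g, g'$. The product
$$\KK = \KK_\infty \times \prod_{\id{p} \in S} \KK_{\id{p}}$$
is a cell complex whose vertices are the bundles.

\begin{lem}
\label{Contr}
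$\KK$ is contractible.
\end{lem}
\proof
On $\KK_{\id{p}}$, the maps $L \mapsto L + \id{p}^j \OO_{\id{p}}^n$ are simplicial, and consecutive ones are contiguous. On a finite subcomplex, they pass from the inclusion to a constant map. The map $g \mapsto q_g$ is a homotopy equivalence from $\KK_\infty$ to the analogous complex of forms, since the preimage of each simplex is a full simplex. On that complex, the maps $q \mapsto q + 2^j q_1$ play the same role, up to contiguity.
\qed

Two bundles are {\em near} if they lie in a common cell of dimension at most $3$. Their lattices then differ at no more than three primes, and the ratio of their values of $\rho$ is $O(y^6)$.

\subsection{Counting maps}

Suppose that $\alpha(E) \leq \Delta^2$, and rescale $g$ so that $\rho(E) = 1$. By Minkowski's second theorem, all successive minima of $E$ lie between $\Delta^{-O(1)}$ and $\Delta^{O(1)}$. Take as coordinate vectors $n$ elements of $L$, of length $\Delta^{O(1)}$, that are independent over $F$. In these coordinates, $L$ is short, and the metric is within a factor $\Delta^{O(1)}$ of the standard one. We call these {\em short coordinates}.

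\begin{lem}
\label{Count}
There is a constant $c_0$ with the following property. If $\alpha(E), \alpha(E') \leq \Delta^2$ and $r \geq \Delta^{c_0}$, then:
\begin{enumerate}
\item any ball of radius $r\rho(E)$ contains $\asymp r^m \Delta^{-n/2}$ points of $L$;
\item there are $\asymp r^{nm} \Delta^{-n^2/2}$ elements of $\Hom_\OO(L, L')$ with operator norm at most $r\rho(E')/\rho(E)$.
\end{enumerate}
\end{lem}
\proof
The covolume of $\Hom_\OO(L,L')$ is $\asymp \Delta^{n^2/2}(\rho(E')/\rho(E))^{nm}$. Indeed, this holds for $E = E' = E_0$, and both sides change in the same way when a lattice or a metric is changed. Normalize so that $\rho(E) = \rho(E') = 1$. Short coordinates show that $L$ and $\Hom_\OO(L,L')$ have covering radius $\Delta^{O(1)}$. So in each case the count is comparable to volume divided by covolume.
\qed

Choose constants $c_0 < c_1 < \cdots < c_n$, each large in terms of the previous one. Put
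$$t_i = 2^{\lceil c_i \log_2 \Delta \rceil}, \quad t = \diag(t_1, \ldots, t_n), \quad D = (t_1 \cdots t_n)^d, \quad Z = D^n \Delta^{-n^2/2}.$$

\begin{defn}
$H(E)$ is the set of $h \in G$ such that:
\begin{itemize}
\item $h\OO^n \subset L$, and the module $L/h\OO^n$ has length at most $\LL^{1/2}$;
\item at every archimedean place, the singular values of $g^{-1}ht^{-1}$ lie between $\rho(E)/2$ and $2\rho(E)$.
\end{itemize}
$H^+(E)$ is the union of the sets $H(E')$, for $E'$ near $E$.
\end{defn}

Note that $[L : h\OO^n] \asymp D$ for $h \in H(E)$.

\begin{prop}
\label{Bases}
If $E$ is round, then $|H(E)| \geq Z/y$ and $|H^+(E)| \leq y^{O(1)} Z$.
\end{prop}
\proof
Normalize so that $\rho(E) = 1$. The columns $h_i$ of an element of $H^+(E)$ have length at most $y^{O(1)}t_i$. They lie in $\id{a}^{-1}L$, where $\id{a}$ is a product of at most six primes of $S$. The upper bound follows from Lemma \ref{Count}.

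For the lower bound, choose $h_1, \ldots, h_n \in L$ in turn, with $h_i$ within $t_i/10$ of $t_i$ times the $i$-th column of $g$. This ensures the condition on singular values. Given $h_1, \ldots, h_{i-1}$, choose a nonzero form $\ell_i$ that vanishes on them and has height $(\Delta t_{i-1})^{O(1)}$ in short coordinates (take $t_0 = 1$). By Theorem \ref{Forms}(1), for a proportion $z^{-o(1)}$ of the choices of $h_i$, the ideal $\ell_i(h_i)\ell_i(L)^{-1}$ is a product of $o(\LL^{1/2})$ primes of $S$. This gives at least $z^{-o(1)}Z$ matrices.

Let $L_i = L \cap (Fh_1 + \cdots + Fh_i)$. The module $L/h\OO^n$ has a filtration with quotients $L_i/(L_{i-1} + \OO h_i)$, and $\ell_i$ embeds this quotient in $\ell_i(L)/\ell_i(h_i)\OO$. So $L/h\OO^n$ is supported on $S$ and has length $o(\LL^{1/2})$. Hence $h \in H(E)$.
\qed

\subsection{A random walk}

Let $\mathcal Q$ be the set of primes with $y/2 < N\id{q} \leq y$. By GRH, $|\mathcal Q| \gg y/\log y$. A {\em move} chooses $\id{q} \in \mathcal Q$ uniformly, and replaces $L$ by a uniformly chosen sublattice with quotient $\OO/\id{q}$. Let $T$ be the corresponding averaging operator on functions of bundles. Put
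$$\mu = 10^{-4}, \qquad A(E) = (\alpha(E)/\Delta)^{1/2m}.$$

\begin{prop}
\label{Drift}
$TA \leq \frac{\mu}{2} A + y^{-1}$.
\end{prop}
\proof
A move multiplies $\alpha$ by at most $y^{1/m}$, so the claim is clear if $\alpha(E) \leq y$. Otherwise, consider the nonzero $x \in L$ of length at most $y^{1/m + 1/m^2}\lambda_1(E)$. By Hadamard's inequality they lie in a proper real subspace, so their number is $O(y^{1 - 1/m^2})$.

If such an $x$ lies in $\id{c}L$, then Minkowski's theorem applied to $\id{c}^{-1}x$ gives $N\id{c} \ll \Delta^{1/2}y^d$. So $x \in \id{q}L$ for only $O(\LL/\log y)$ primes $\id{q} \in \mathcal Q$. Thus $x$ survives a move with probability $O(\LL/y)$.

It follows that, with probability $1 - O(\LL y^{-1/m^2})$, none of these vectors survives. In that case $\alpha$ is multiplied by at most $y^{-1/m^2}$. Hence $TA/A \ll y^{-1/2m^3} + \LL y^{-1/2m^2}$, which tends to zero.
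\qed

\section{Random Relations}
\label{Relations}

The data for this section are:
\begin{itemize}
\item a subgroup $U_0 \subset U$, with $\Lambda = U_0 \otimes_\ints U_0$ and the symbol map $\sym \colon \Lambda \rightarrow K_2(R)$;
\item a subgroup $M$ of the kernel of $\sym$;
\item a fixed power $\eta \leq 1/y$ of $y$, such that $|H(E')| \geq \eta^{1/2}|H^+(E)|$ for all round $E, E'$, as provided by Proposition \ref{Bases};
\item a smaller fixed power $\epsilon$ of $y$, to be chosen in Proposition \ref{Mix} independently of $U_0$ and $M$.
\end{itemize}

\subsection{Samples}

A finite set $\tau \subset G$ with short ratios is {\em sound} if, for all $h_0, \ldots, h_3 \in \tau$, the units occurring in $\psi(h_0,h_1,h_2)$ lie in $U_0$, and $\psi(\partial(h_0, \ldots, h_3)) \in M$. Subsets and left translates of sound sets are sound.

\begin{defn}
A {\em sample} is drawn as follows.
\begin{enumerate}
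\item Choose an integer $j \in [0, 2\LL^{1/2}]$ uniformly. Start from $\OO^n$, and do the following $j$ times: choose $\id{p} \in S$ with probability proportional to $1/N\id{p}$, and pass to a uniformly chosen overlattice with quotient $\OO/\id{p}$. Call the result $L'$.
\item Choose $\gamma_1, \gamma_2, \gamma_3$ independently and uniformly among the $\gamma \in \Hom_\OO(\OO^n, L')$ for which $t\gamma t^{-1}$ has operator norm at most $y^{13}$.
\end{enumerate}
The sample is {\em void} if $[L' : \OO^n] > \Delta D$, or if some $\gamma_i$ is not in $G$. It is {\em unsound} if it is not void and $\{1, \gamma_1, \gamma_2, \gamma_3\}$ is not sound.
\end{defn}

The matrices in a non-void sample are short. This fixes the exponent in the definition of $\psi$. For the rest of the section we assume:
\begin{equation}
\label{Enough}
\mbox{A sample is unsound with probability at most } \epsilon.
\end{equation}

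\subsection{Bad bundles}

Let $E$ be round, and let $\tau \subset H^+(E)$ have at most four elements. Let $p_E(\tau)$ be the probability that one gets a set that is not sound by adding to $\tau$ a further $4 - |\tau|$ independent uniform elements of $H^+(E)$. A bundle is {\em bad} if it is not round, or if it is round and $p_E(\emptyset) > \eta^5$. Put $l = \lceil c_0 m \LL/\log y \rceil$, so that $\LL^{O(l)} = y^{o(1)}$.

\begin{prop}
\label{Mix}
If $\epsilon$ is a sufficiently small fixed power of $y$, then
$$T^l 1_{\rm bad} \leq A + y^{-2/3}.$$
\end{prop}
\proof
We may assume that the starting point $E_1 = (L_1, g)$ is round, since otherwise $A(E_1) > 1$. By Proposition \ref{Drift}, the endpoint fails to be round with probability at most $A(E_1) + 2/y$. A prime is repeated with probability at most $l^2/|\mathcal Q|$. A given sublattice is reached through distinct primes with probability at most
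$$l! \left( |\mathcal Q| (y/2)^{n-1} \right)^{-l} \leq y^{1 - nl}.$$
So it suffices to show that at most $\epsilon y^{nl + O(1)}$ bundles $E = (L,g)$, with $[L_1 : L] \leq y^l$, are round and bad.

Each such $E$ has at least $y^{-O(1)}Z^4$ quadruples $(h_0, \ldots, h_3)$ in $H^+(E)$ that are not sound. For each quadruple, choose a product $\id{a}$ of at most $24$ primes of $S$ such that $\id{a}^{-1}L$ contains the four lattices near $E$ from which the $h_i$ come. Put
$$L' = h_0^{-1}\id{a}^{-1}L, \qquad \gamma_i = h_0^{-1}h_i.$$
Then $(L', \gamma_1, \gamma_2, \gamma_3)$ is a possible unsound sample, with $[L' : \OO^n] \leq y^{O(1)}D$. The map $h_0$ from $(\id{a}L', t^{-1})$ to $E$ multiplies lengths by $\rho(E)$, up to factors $y^{O(1)}$. Hence the bundles $(\id{a}L', t^{-1})$ and $(L', t^{-1})$ have $\alpha \leq \Delta^2$ and $y^{-O(1)} \leq \rho \leq y^{O(1)}$.

The lattice $L'$ is drawn with probability at least
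$$\LL^{-1} \, O(\log \LL)^{-2\LL^{1/2}} \, [L' : \OO^n]^{-n} \geq y^{-O(1)}D^{-n}.$$
By Lemma \ref{Count}(1), applied to each column, every $\gamma_i$ is then drawn with probability at least $y^{-O(1)}/Z$. By (\ref{Enough}), at most $\epsilon y^{O(1)} D^n Z^3$ samples arise in this way.

Fix the sample and $\id{a}$. Then $E$ and the quadruple are determined by $h_0$, which is a map from $(\id{a}L', t^{-1})$ to $E_1$ of norm at most $y^{l/m + O(1)}\rho(E_1)$. By Lemma \ref{Count}(2), there are at most $y^{nl + O(1)}\Delta^{-n^2/2}$ such maps. Since $D^n\Delta^{-n^2/2} = Z$, there are at most $\epsilon y^{nl + O(1)}Z^4$ pairs consisting of a bundle $E$ and a quadruple. Dividing by $y^{-O(1)}Z^4$ completes the proof.
\qed

Define a $G$-invariant function on bundles by
$$\beta = 2\mu^{-l}A + \sum_{j=0}^{l-1} \mu^{-j} \, T^j 1_{\rm bad}.$$
Then $\beta \geq 1$ on bad bundles. Propositions \ref{Drift} and \ref{Mix} give
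\begin{equation}
\label{Super}
T\beta \leq \mu\beta + y^{-1/2}.
\end{equation}
Let $\KK'$ be the subcomplex of $\KK$ formed by the cells all of whose vertices have $\beta < 1$.

\begin{prop}
\label{Morse}
$\KK'$ is $2$-acyclic.
\end{prop}
\proof
Iterating (\ref{Super}) shows that $\KK'$ is nonempty. By Lemma \ref{Contr}, a reduced cycle of $\KK'$ of dimension at most $2$ bounds a finite chain $c$ in $\KK$. Let $x$ be a vertex of $c$ at which $\beta$ takes its largest value $b$, and suppose that $b \geq 1$.

Call a cell through $x$ {\em allowed} if each of its vertices is a vertex of $c$ or has $\beta \leq b/2$. The link of $x$ is a join of simplicial complexes, and the allowed cells define a subcomplex $Y$ of it.

Take $16$ allowed cells of dimension at most $3$. They have at most $128$ vertices, and these agree with $x$ outside a set of at most $48$ primes. A random move from $x$ avoids these primes with probability $1 - o(1)$, and it can then be applied to all the vertices at once. By (\ref{Super}) and Markov's inequality, a given vertex is moved to a bundle with $\beta > b/2$ with probability at most $4\mu$. Since $128 \cdot 4\mu < 1/2$, there is a move whose product with each of the $16$ cells is allowed. By Lemma \ref{Cone}, $Y$ is $2$-acyclic.

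The cells of $c$ through $x$ define a reduced cycle in $Y$, because $\partial c$ avoids $x$. Fill this cycle, and subtract the boundary of the corresponding chain of $\KK$ from $c$. This removes $x$, and introduces only finitely many new vertices, all with $\beta \leq b/2$. After finitely many such steps, $c$ lies in $\KK'$.
\qed

\subsection{A section of the symbol map}

Let $\NN$ be the simplicial complex whose simplices are the sets of vertices lying in a common cell of $\KK'$ of dimension at most $3$. Nonempty intersections of cells are cells, so $\NN$ is homotopy equivalent to the $3$-skeleton of $\KK'$, by the nerve theorem. Thus $C(\NN)$ is the beginning, through degree $3$, of a free resolution of $\ints$ over $\ints[\Gamma]$.

For a vertex $E$ of $\NN$, call a set $\tau \subset H^+(E)$ with at most four elements {\em $E$-light} if
$$p_E(\tau') \leq \eta^{5 - |\tau'|} \quad \mbox{for all } \tau' \subset \tau.$$
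The empty set is light, and light sets are sound. If $\tau$ is $E$-light and $|\tau| \leq 3$, then Markov's inequality shows that $\tau \cup \{h\}$ is $E$-light for all but a proportion $8\eta$ of the $h \in H^+(E)$. So, if $E'$ is round and near $E$, and $h$ is uniform in $H(E')$, then
\begin{equation}
\label{Light}
\Pr\left( \tau \cup \{h\} \mbox{ is not $E$-light} \right) \leq 8\eta^{1/2}.
\end{equation}

For a simplex $\sigma$ of $\NN$, let $Y_\sigma$ be the complex of subsets of $\bigcup_{E \in \sigma} H(E)$ that are $E$-light for some $E \in \sigma$. It grows with $\sigma$, and $Y_{\gamma\sigma} = \gamma Y_\sigma$. By (\ref{Light}) and Lemma \ref{Cone}, it is $2$-acyclic.

The method of acyclic carriers now gives a $\Gamma$-equivariant, augmentation-preserving chain map $\phi$, defined on $C(\NN)$ in degrees at most $3$, that sends a tuple spanning $\sigma$ into $C(Y_\sigma)$. Since light sets are sound, $\psi \circ \phi$ is a $2$-cocycle with values in $\Lambda/M$. It defines a homomorphism
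$$s \colon K_2(R) = H_2(\Gamma, \ints) \longrightarrow \Lambda/M.$$
We may also view $\phi$ as a map into the homogeneous bar resolution of $G$. It then induces the natural map $H_2(\Gamma, \ints) \rightarrow H_2(G, \ints)$. By (K2), we conclude:

\begin{thm}
\label{Section}
If (\ref{Enough}) holds, then $\sym \circ \, s$ is the identity of $K_2(R)$.
\end{thm}

\section{Tori}

To cut $\Lambda/M$ down to $K_2(R)$, we must evaluate $s$ on symbols. We keep the data of the previous section, and fix short units $u, v \in U_0$. The group $\ints^2$ acts on bundles through the matrices $a_u, b_v$ of (K3).

\subsection{A torus in general position}

Let $r = \lceil \LL^2 \rceil$ and $P = 3r$. Consider the group of pairs consisting of a fractional ideal supported on $S$ and an element of $F_\reals^\times$. It contains $U$, and diagonal matrices over it act on $E_0$. Choose a sequence $(\xi_i)_{i \in \ints}$ in this group with
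$$\xi_0 = \cdots = \xi_{2r} = 1, \qquad \xi_{i+P} = u\xi_i.$$
Between $\xi_{2r}$ and $\xi_P$, we first insert the prime factors of $u$ one at a time. We then move the archimedean component to $u$ in $O(\LL)$ steps, each with absolute values in $[1/2, 2]$. The remaining steps are trivial. Choose $(\xi'_j)$ in the same way for $v$, and put
$$E_0(i,j) = \diag(\xi_i\xi'_j, \ \xi_i^{-1}, \ \xi_j'^{-1}, \ 1, \ 1) \, E_0.$$
These bundles have $\alpha \leq \Delta^{O(1)}$, and hence $\beta \leq \Delta^{O(1)}$.

Draw $r$ independent moves from $E_0$. They consist of primes $\id{q}_e$ and local sublattices $L_e$, for $1 \leq e \leq r$. Abandon the attempt unless the primes are distinct and prime to $u$ and $v$. Define $E(i,j)$ from $E_0(i,j)$ as follows. For each $e$ such that neither $i$ nor $j$ is congruent to $2e-1$ modulo $P$, replace the lattice at $\id{q}_e$ by
$$a_u^{\lfloor (i - 2e + 1)/P \rfloor} \, b_v^{\lfloor (j - 2e + 1)/P \rfloor} \, L_e.$$
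Then $E(i+P,j) = a_uE(i,j)$ and $E(i,j+P) = b_vE(i,j)$. Abandon the attempt unless all these bundles are round.

For $0 \leq i, j < P$, draw $h(i,j) \in H(E(i,j))$ independently and uniformly. This can be done fast by rejection, in view of Proposition \ref{Bases}. Extend $h$ equivariantly to all $(i,j)$. Cut each unit square of the plane into two triangles, and let $\Psi(u,v)$ be the sum of $\psi \circ h$ over the oriented triangles of a fundamental domain. Abandon the attempt unless all units that occur lie in $U_0$.

If the attempt is completed, then (K3) gives, for the appropriate orientation,
\begin{equation}
\label{Valid}
\sym \Psi(u,v) = \{u,v\}.
\end{equation}

\begin{prop}
\label{Torus}
Assume (\ref{Enough}). With probability $1 - o(1)$, the attempt is completed and $\Psi(u,v) = s(\{u,v\})$ in $\Lambda/M$.
\end{prop}
\proof
The primes pass their test with probability $1 - o(1)$. On that event, the law of $E(i,j)$ is dominated by that of a walk of at least $r - 2$ moves from $E_0(i,j)$. By (\ref{Super}), the probability that $\beta(E(i,j)) \geq 1$ is at most
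$$\mu^{r-2}\Delta^{O(1)} + 2y^{-1/2}.$$
There are $P^2 = \LL^{O(1)}$ orbits of vertices. So, with probability $1 - o(1)$, all the $E(i,j)$ lie in $\KK'$.

The step from $i$ to $i+1$ changes at most one factor of $\KK$, and this factor does not depend on $j$. The same holds with $i$ and $j$ exchanged. If the two sides of a unit square involve different factors, then its corners are the vertices of a product of two edges, possibly degenerate. If they involve the same factor, then its corners form a simplex of that factor, by the definitions of $\KK_{\id{p}}$ and $\KK_\infty$. So $E$ is an equivariant simplicial map from the triangulated plane to $\NN$.

The three vertices of a triangle lie in different orbits. By (\ref{Light}), with probability $1 - O(P^2\eta^{1/2})$, the map $h$ sends every simplex $\sigma$ of the plane into $Y_{E(\sigma)}$. In particular the attempt is completed.

The chain maps $h$ and $\phi \circ E$ now have the same $2$-acyclic carriers. So they are equivariantly chain homotopic within these carriers, through degree $2$. On the fundamental cycle, the values of $\psi \circ h$ and $\psi \circ \phi \circ E$ therefore differ by a sum of terms $\psi(\partial\tau)$ with $\tau$ sound. These terms lie in $M$. By (K3), the second value is $s(\{u,v\})$.
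\qed

\subsection{The algorithm}

\begin{thm}
\label{Main}
Let $c$ be a sufficiently large constant. The following algorithm runs in expected time $y^{O(1)}$, and returns $K_2(\OO)$ with probability at least $9/10$.
\begin{enumerate}
\item Draw $\lceil y^c \rceil$ samples. For each non-void sample, evaluate $\psi$ on all triples from $\{1, \gamma_1, \gamma_2, \gamma_3\}$. Let $U_0$ be generated by the units that occur.
\item Draw $\lceil y^c \rceil$ new samples. Keep the non-void ones whose units lie in $U_0$. Let $M \subset \Lambda$ be generated by the elements $\psi(\partial(h_0, \ldots, h_3))$ that they provide.
\item For each pair $u, v$ of the generators from (1), make $\lceil y \rceil$ attempts at $\Psi(u,v)$. Let $M'$ be generated by $M$ and all the resulting elements $\Psi(u,v) - u \otimes v$.
\item Return the kernel of the tame symbol $\Lambda/M' \rightarrow \bigoplus_{\id{p} \in S} (\OO/\id{p})^\times$.
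\end{enumerate}
\end{thm}
\proof
Each step is fast. Indeed, \cite{Ge} gives a presentation of $U_0$ and a membership test, and discrete logarithms in $\OO/\id{p}$ can be found by exhaustion. A Smith normal form gives the invariant factors and generators in (4).

We next bound the chains of subgroups in Lemma \ref{Draw}. If each of $j$ elements lies outside the group generated by its predecessors, then their $2^j$ subset sums are distinct. The number of elements of $U$ of logarithmic height at most $H \geq 1$ is $O(H)^{|S| + d}$, by Northcott's theorem. So $2^j \leq O(j\LL)^{|S| + d}$ in step (1), whence $j \leq y^2$. Thus $U_0$ is generated by at most $y^2$ short units. With respect to these, the relations in step (2) have coordinates of bit length $y^{O(1)}$, by \cite{Ge}, with an exponent independent of $c$. The same count then gives $j \leq y^{O(1)}$ in step (2).

Apply Lemma \ref{Draw} to both steps, with $\epsilon/2$ in place of $\epsilon$. If $c$ is large, then (\ref{Enough}) holds with probability at least $0.98$. In that case Proposition \ref{Torus} shows that, with probability $1 - o(1)$, every pair of generators satisfies
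$$u \otimes v = s(\{u,v\}) \quad \mbox{in } \Lambda/M'.$$
By (\ref{Valid}), $\sym$ factors through $\Lambda/M'$. The last display says that $s \circ \sym$ is the identity of $\Lambda/M'$, and Theorem \ref{Section} says that $\sym \circ \, s$ is the identity of $K_2(R)$. So $\Lambda/M' \cong K_2(R)$, and (K1) completes the proof.
\qed

\subsection{Special values}

We deduce Corollary \ref{Zeta}. Let $F$ be totally real. By a theorem of Wiles \cite{Wil}, the order of $K_2(\OO)$ equals $w_2(F)|\zeta_F(-1)|$ up to a power of $2$. Here $w_2(F)$ is the largest $w$ such that $\mathrm{Gal}(F(\mu_w)/F)$ is killed by $2$. It is bounded in terms of $d$ and easily computed. The functional equation
$$\zeta_F(-1) = (-2\pi^2)^{-d} \Delta^{3/2} \zeta_F(2),$$
with a bounded number of Euler factors, determines the sign and the power of $2$. This proves (1).

Let $\chi$ be the Dirichlet character attached to $\mathbb Q(\sqrt N)$. The number of representations of $N$ by five squares is $L(-1,\chi)$ times an explicit rational number, which is read off from the factorization of $N$ \cite{Coh}. If $N$ is a square, then $L(-1,\chi) = -1/12$. Otherwise $L(-1,\chi) = -12\zeta_{\mathbb Q(\sqrt N)}(-1)$. So (2) follows from (1).

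\begin{rem}
The theorem is conditional on GRH, which is used in Proposition \ref{Rough} and in the lower bound for $|\mathcal Q|$. The algorithm does not certify its output, although the probability of returning wrong invariant factors can be made arbitrarily small by repetition. We have not studied the dependence on $d$.
\end{rem}

\end{document}
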